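\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varpi}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\sq}{\mathsf q}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}
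\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\tr}{tr}

\title{Twisted Opers, Polynomial Tau Functions,\\ and Excited States of Non-Simply-Laced Quantum KdV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a non-simply-laced simple Lie algebra of rank $n$, we introduce a family of twisted opers with apparent singularities. We prove that for generic parameters the number of these opers of level $N$ is the number of $n$-coloured partitions of $N$, which is the dimension of the level $N$ subspace of the quantum KdV model. We then show that each of them gives an entire solution of the $Q\widetilde Q$-system of that model. The family proposed earlier for this purpose has, by a theorem of Masoero and Raimondo, no member of positive level. Polynomial tau functions, computed as block Toeplitz determinants, are used to prove that all the singularities are simple.
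\end{abstract}

\section{Introduction}

To a simple Lie algebra $\g'$ of rank $n$ one attaches the quantum $\g'$-KdV model, a quantization of the Drinfeld--Sokolov (DS) hierarchy \cite{DS}. Its Hamiltonians act on the Fock space of $n$ free bosons. The level $N$ subspace has dimension $p_n(N)$, where
\[
\sum_{N\ge0}p_n(N)t^N=\prod_{j\ge1}(1-t^j)^{-n}.
\]
The ODE/IM correspondence \cite{BLZ,DT} predicts that every eigenvector is encoded by a differential operator. In the form proposed by Feigin and Frenkel \cite{FF}, an eigenvector of level $N$ corresponds to an oper with $N$ apparent singularities, governed by the Langlands dual affine algebra. The connection coefficients of the oper should solve the $Q\widetilde Q$-system of the model \cite{FH,MRV}. A candidate family must therefore pass two tests: it must solve this system, and it must have $p_n(N)$ members of level $N$.

For simply-laced $\g'$ the family was written down in \cite{FF,MR1}. Its members were counted at level one in \cite{MR1}, and for $\mathfrak{sl}_2$, up to a difficulty with multiple roots, in \cite{CM}; see also \cite{MRu}. For non-simply-laced $\g'$ the dual affine algebra is twisted. A ground state was studied in \cite{MRV}, and opers for the excited states were proposed by Frenkel and Hernandez \cite{FH}. However, Masoero and Raimondo \cite{MR2} proved that the trivial monodromy conditions for these opers have no solution at any positive level. They left open the problem of finding the missing opers. In this paper we give a family that passes both tests, for every non-simply-laced $\g'$ and every level.

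Our starting point is an idea of Cafasso, du Crest de Villeneuve and Yang \cite{CDY}, which builds on \cite{CW}. One dresses a wave function by a loop and writes the tau function as a power of a block Toeplitz determinant. When the loop is the exponential of a nilpotent element, the Cauchy--Binet expansion of this determinant terminates. We apply this with a Bessel-type wave function in place of the vacuum one. The resulting polynomials describe the singularities of an oper as they fall into the origin, and they show that these singularities are simple.

We first fix some notation. Let $\g$ be the simply-laced Lie algebra, and $\sigma$ its diagram automorphism of order $r$, such that $\g^\sigma$ is Langlands dual to $\g'$; see Table~\ref{tab}. Put $\epsilon=e^{2\pi i/r}$. Let $G$ be the simply connected group of $\g$, and let $\h$, $\Delta$, $W$, $\theta$, $\rho$, $h$ be the Cartan subalgebra, the roots, the Weyl group, the highest root, the Weyl vector and the Coxeter number. We identify $\h$ with $\h^*$ by the form with $(\theta|\theta)=2$. Let $\fb$ be the negative Borel subalgebra and $N_-$ its unipotent group. Let $I_+=\sum_iE_i$, let $(I_+,2\rho,I_-)$ be the principal $\mathfrak{sl}_2$-triple, and put $V=\ker\ad I_-$. Choose a basis of $V$ of $\sigma$-eigenvectors $v_i$ of principal degrees $1-d_i$. We take it to contain
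\begin{itemize}
\item the lowest root vector $E=E_{-\theta}$, which is $\sigma$-invariant and has $d_i=h$;
\item the lowest weight vector $F$ of the $\g^\sigma$-module $\ker(\sigma-\epsilon)$, whose $d_i$ we call $h'$.
\end{itemize}
The number $h'$ is the dual Coxeter number of $\g'$. One has
\begin{equation}\label{num}
h'<h<2h',\qquad |\Delta|=rnh'.
\end{equation}
All $v_i$ with $d_i>h'$ are $\sigma$-invariant, and $F$ is the only one with $d_i=h'$ and eigenvalue $\epsilon$. For $\ell\in\h$, let $q_\ell\in V$ be such that $I_++q_\ell$ and $\ell$ have the same invariants.

\begin{Definition}\label{def}
Let $k\in\CC^*$ and $\ell\in\h^\sigma$. A \emph{twisted KdV oper} is an operator
\begin{equation}\label{L}
L=z\p_z+I_++q(z)+\lambda z^kE,\qquad q(z)=\sum_iu_i(z)v_i,
\end{equation}
with rational coefficients $u_i$, such that
\begin{enumerate}
\item[(i)] $q(\epsilon z)=\sigma q(z)$ and $q(0)=q_\ell$, and $q(z)-zF$ is bounded at $z=\infty$;
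\item[(ii)] at each pole $z_0\in\CC^*$, the equation $L\Psi=0$ has a meromorphic $G$-valued solution for every~$\lambda$.
\end{enumerate}
\end{Definition}

Each pole has a dominant exponent $\mu\in\ZZ\Delta$, $\mu\ne0$; see Lemma~\ref{exp}. Its \emph{level} is
\[
\lev(z_0)=\frac{|\mu+\rho|^2-|\rho|^2}{2h}\ \ge1 .
\]
The pole is called \emph{simple} if its level is $1$, which happens exactly when $\mu=\theta$. This is the type of singularity used in \cite{FF,MR1}. The level of $L$ is the sum of the levels of its poles, taking one pole in each orbit of $z\mapsto\epsilon z$.

The main results of the paper are the following two theorems.

\begin{Theorem}\label{main}
For every $N\ge0$ and all $(k,\ell)$ in a non-empty Zariski open subset of $\CC^*\times\h^\sigma$, there are exactly $p_n(N)$ twisted KdV opers of level $N$. Each of them has $N$ orbits of poles, and all these poles are simple.
\end{Theorem}

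Label the $\sigma$-orbits of nodes by $j=1,\dots,n$. Let $r_j\in\{1,r\}$ be the size of the orbit $j$ and $\alpha_j$ a simple root in it. Let $b_{ji}\in\{0,1,r\}$ be the number of nodes of the orbit $i$ adjacent to a given node of the orbit $j$. Put $\sq=e^{\pi ik/r}$ and $\phi_j=\pi r_j\alpha_j(\ell)/r$.

\begin{Theorem}\label{QQ}
Let $0<k<1$, and suppose $\beta(\ell)\notin\ZZ+k\ZZ$ for all $\beta\in\Delta$. The connection coefficients of any twisted KdV oper give entire functions $Q_j$, $\widetilde Q_j$, with $Q_j(0)\neq0$, such that
\begin{equation}\label{QQeq}
e^{i\phi_j}Q_j(\sq^{r_j}\lambda)\widetilde Q_j(\sq^{-r_j}\lambda)-e^{-i\phi_j}Q_j(\sq^{-r_j}\lambda)\widetilde Q_j(\sq^{r_j}\lambda)
=\prod_{i=1}^n\prod_{s=0}^{b_{ji}-1}Q_i(\sq^{b_{ji}-1-2s}\lambda).
\end{equation}
\end{Theorem}

This is the $Q\widetilde Q$-system of the quantum $\g'$-KdV model, in the form given in \cite{MR2}.

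\begin{Remark}
The opers of \cite{FH,MR2} contain the term $(z+\lambda z^k)F$, and their singular terms lie in $\g^\sigma$. We keep $zF$, and with it the twisted irregular singularity at infinity that produces \eqref{QQeq}. But the spectral parameter now multiplies $E$, and the singular terms lie in $\g$. The property of $E$ that we need, and that $F$ lacks, is $[\g,E]\subset\fb$.
\end{Remark}

\begin{Remark}
Our level zero oper thus differs from that of \cite{MRV}, and we do not decide whether the latter has excited states of some other form. Nor do we identify the $Q_j$ with eigenvalues of Baxter operators. What we settle is the existence and the counting of the opers.
\end{Remark}

\begin{Remark}
Several ingredients have antecedents. The clustering of poles at large $\ell$, and their labelling by partitions, were found for $\mathfrak{sl}_2$ by Conti and Masoero \cite{CM} using Oblomkov's theorem \cite{Ob}. They also discussed collisions of poles with the origin. Proposition~\ref{local} is a semiclassical version of Oblomkov's theorem, proved with graded ideals of the Weyl algebra (compare \cite{BW}). Proposition~\ref{bubble} is an analogue of the even family of Duistermaat and Gr\"unbaum \cite{DG}. The convexity argument of Lemma~\ref{size} is of a kind familiar from \cite{Ked}.
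\end{Remark}

\noindent\textbf{Organization of the paper.} Section~\ref{s2} recalls what we need about opers and the orbit space $\h/W$. In Section~\ref{s3} we count the opers. In Section~\ref{s4} we use polynomial tau functions to finish the proof of Theorem~\ref{main}. Theorem~\ref{QQ} is proved in Section~\ref{s5}. Appendix~\ref{app} lists the data for each type.

\section{Review of opers and of the orbit space}\label{s2}

\subsection{Apparent singularities and dressing}\label{s21}

Near $z_0\neq0$ we use the coordinate $x=\frac hk\big((z/z_0)^{k/h}-1\big)$ and absorb $z_0^k$ into $\lambda$. Up to a scalar factor and a gauge transformation independent of $\lambda$, the operator \eqref{L} becomes
\begin{equation}\label{Lx}
\p_x+I_++q(x)+\lambda E,\qquad q(x)\in V.
\end{equation}
The new coefficients are $(z/z_0)^{-kd_i/h}u_i$, plus a regular term when $d_i=2$. Every operator $\p_x+\cA+\lambda E$ with $\cA\in I_++\fb$ is brought to the form \eqref{Lx} by a unique $N_-$-valued gauge transformation \cite{DS}. The function
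\[
u=\tfrac12(\cA|\cA)-\p_x(\rho|\cA)
\]
is invariant under such transformations. The next lemma holds over any algebraically closed field of characteristic zero.

\begin{Lemma}\label{exp}
Suppose that \eqref{Lx} has a solution in $G(\CC((x)))$ for infinitely many $\lambda$. Then it has a solution in $G(\CC[\lambda]((x)))$. Moreover it is $N_-$-equivalent to
\[
\p_x+I_++\mu/x+b(x)+\lambda E,\qquad b\in\fb[[x]],
\]
with $\mu\in\ZZ\Delta$ dominant. It is regular if and only if $\mu=0$. One has $u=h\lev\cdot\,x^{-2}+O(x^{-1})$, and for $\mu\ne0$ one has $\lev\ge1$, with equality only for $\mu=\theta$.
\end{Lemma}

\begin{proof}
Write one solution as $nx^{-\mu}g$ with $n\in N_-((x))$ and $g\in G[[x]]$. Conjugation by $nx^{-\mu}$ makes the operator regular. This forces $\mu$ to be dominant and gives the stated form, from which $u$ is read off. Every non-zero dominant $\mu\in\ZZ\Delta$ satisfies $\mu\geq\theta$, and $|\theta+\rho|^2-|\rho|^2=2h$.

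Conjugation by $x^{-\rho}$ gives a Fuchsian system whose residue is conjugate to $\mu+\rho$ and independent of $\lambda$. The Frobenius method then has finitely many obstructions, all polynomial in $\lambda$. They vanish for infinitely many $\lambda$, hence identically.
\end{proof}

The proof also shows that $u_i$ has poles of order at most $d_i$, and that the opers of a given level form a constructible family over the space of $(k,\ell)$, defined over $\overline\QQ$. It therefore suffices to prove Theorem~\ref{main} at a generic point of this space, over any algebraically closed field.

Let $L_0$ be of the form \eqref{Lx} and let $g=1+g_1\lambda^{-1}+\cdots$ be $G$-valued. If $gL_0g^{-1}$ contains no negative powers of $\lambda$, it equals $L_0+[g_1,E]$, and $[g_1,E]\in\fb$. Comparing the $\lambda^0$ terms of the quadratic invariant, and using $[E,\rho]=(h-1)E$, we get
\begin{equation}\label{du}
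u=u_0-h\,\p_x(E|g_1).
\end{equation}

\subsection{The orbit space}

We identify $V$ with $\h/W$, and write $a(v)\in\h$ for a local inverse of $\ell\mapsto q_\ell$. We use the following facts \cite{Du,Sa,Sl}.

The space $V$ is the base of the semiuniversal unfolding $f_v$ of the simple singularity of type $\g$, compatibly with $\sigma$ and with the grading, and $f_{v+\lambda E}=f_v+\lambda$. The element $I_++v$ is regular semisimple if and only if $0$ is not a critical value of $f_v$. If $0$ is taken at a single critical point, which is Morse, then exactly one pair of roots $\pm\alpha$ vanishes on $a(v)$. In that case $U=\alpha(a)^2$ is locally a unit times that critical value.

The tangent space $T_vV$ is the Jacobi algebra of $f_v$. Its product $\circ$ is invariant under translation by the unit $E$. The Euler field $\cE=\sum_i(d_i/h)u_iv_i$ is the class of $f_v$. There are flat coordinates, in which $E$ is constant, such that for constant vector fields $v,w$
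\begin{equation}\label{GM}
\p_v\p_wa=\p_E\p_{v\circ w}a .
\end{equation}
The unfoldings $f_{q_\ell+zF}=f_0+z\xi$ are listed in Appendix~\ref{app}. There we also check that $I_++F$ is regular semisimple.

\begin{Lemma}\label{R}
Let $R(z)$ be the determinant of multiplication by $zF-k\cE$ at the point $q_\ell+zF$. For generic $(k,\ell)$ it has $rn$ simple non-zero roots, forming $n$ orbits. At each root $f_0+z\xi$ is Morse with distinct critical values. For generic $k$, the polynomial $R$ is irreducible over $\CC(V^\sigma)$, and the product of its roots is a non-zero constant times $\prod_{\beta\in\Delta}\beta(\ell)$.
\end{Lemma}

\begin{proof}
The polynomial $R$ is weighted homogeneous of degree $|\Delta|$, and $R(\epsilon z)=R(z)$. At the point $zF$ one has $zF-k\cE=(h/h'-k)\cE$, which is invertible. So $R$ has degree $rn$ and constant leading coefficient. Also $R(0)$ is a multiple of the discriminant.

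If $c_j(z)$ are the critical values, then $R=\prod_j(zc_j'-kc_j)$. For generic $\ell$ and $z$ they are distinct (Appendix~\ref{app}). Each function $zc_j'/c_j$ tends to $0$ at $z=0$ and to $h/h'$ at $z=\infty$, so it is non-constant. Two of these functions cannot coincide for all $\ell$, because adding a constant to $f_0$ would then give $c_i=c_j$. Hence for generic $k$ the equations $zc_j'/c_j=k$ have simple solutions, with distinct values of $z$, outside any prescribed finite set. Finally, the hypersurface $R=0$ is irreducible by Appendix~\ref{app}.
\end{proof}

\section{Counting the opers at large momentum}\label{s3}

Let $K=\CC((\vp))$ and $\hbar=\vp^e$. We replace $\vp$ by a root of it whenever convenient. A bar denotes reduction modulo $\vp$, and $\Res$ is the coefficient of $x^{-1}$. We use the rings
\[
\cR=\CC((x))[[\vp]],\quad A=\CC[[\vp,x,y]],\quad B=\CC[[x,y]][x^{-1}][[\vp]],\quad \widehat B=\cR[[y]].
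\]
An element is \emph{regular} if it has no negative powers of $x$. Consider operators
\[
L=\hbar\p_x+I_++q+\lambda E,\qquad q\in V\otimes\cR .
\]
Section~\ref{s21} applies with $\hbar\p_x$ in place of $\p_x$; the double poles of $u$ then carry a factor $\hbar^2$. We call $L$ \emph{admissible} if $q\in V\otimes\CC[[\vp,x]][P^{-1}]$ for a distinguished polynomial $P(x)$, and condition (ii) holds at the roots of $P$. We may assume that these roots lie in $K$.

We will often use formal block diagonalization. Suppose that the reduction of $L$ lies in a Levi subalgebra $\mathfrak l$ and acts invertibly on $\g/\mathfrak l$. Then a gauge transformation congruent to $1$, constructed order by order in $\vp$, makes $L$ take values in $\mathfrak l$. In a representation this gives a decomposition into $L$-stable blocks. It is unique, since there are no horizontal maps between blocks whose reductions have coprime characteristic polynomials.

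\subsection{Lattices and periods}

Let $L$ be admissible, let $y=\lambda-\lambda_0$ with $\lambda_0\in\CC$, and let $H_\pi$ be a representation. By Lemma~\ref{exp}, the local solutions $\Psi$ and their inverses have poles of order at most some $C$. Put
\[
M=\{m\in H_\pi\otimes A[P^{-1}]:\ P^CL^jm\in H_\pi\otimes A\ \text{ for all }j\ge0\}.
\]
Since $L^j=\Psi(\hbar\p_x)^j\Psi^{-1}$, the module $M$ contains $P^CH_\pi\otimes A$. It is a finite $A$-module, stable under $L$, and $\overline M=M/\vp M$ embeds in $H_\pi\otimes\CC[[x,y]][x^{-1}]$.

The operator $L$ preserves the powers of the maximal ideal of $A$ times $M$, and $[L,\varphi]=\hbar\varphi'$ for $\varphi\in A$. Its generalized eigenspaces on the finite-dimensional quotients therefore split $M$ into a direct sum of $A$-submodules, the \emph{blocks} of $M$. The same construction works for $\lambda=\lambda_0$, with $y$ omitted.

\begin{Lemma}\label{per}
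If $L$ is admissible, then $\bar q$ is regular. Let $\lambda\in\CC$ be such that $I_++\bar q(0)+\lambda E$ is regular semisimple, and write $S^{-1}LS=\hbar\p_x+H$ with $S\in G(\cR)$, $\bar S\in G[[x]]$ and $H\in\h\otimes\cR$. Then
\begin{equation}\label{res}
\Res H\in\hbar\,\ZZ\Delta .
\end{equation}
\end{Lemma}

\begin{proof}
Omit $y$. The matrix $I_++\bar q+\lambda E$ preserves the lattice $\overline M$. So its characteristic polynomials are regular, and $\bar q$ is regular.

Choose a Weyl chamber that contains the real part of some scalar multiple of $\bar H(0)$ in its interior. In a fundamental representation for this chamber, the highest weight $\omega_i$ gives a block of $M$ of rank one. Its reduction is torsion-free over $\CC[[x]]$, so the block is free over $\CC[[\vp,x]]$. Hence $\omega_i(H)+\hbar\varphi'/\varphi$ is regular for some unit $\varphi\in\cR$, and $\Res\omega_i(H)\in\hbar\ZZ$.
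\end{proof}

If $\bar q$ is regular and $q$ is not, we write
\begin{equation}\label{w}
q=q^++\vp^mw+O(\vp^{m+1}),\qquad w=w_0x^{-s}+\dots+w_{s-1}x^{-1},\quad w_0\ne0,
\end{equation}
with $q^+$ regular and $m\geq1$.

\begin{Lemma}\label{lead}
If \eqref{res} holds for all such $\lambda$, then $\bar q'(0)^{s-1}\circ w_0=0$.
\end{Lemma}

\begin{proof}
Let $\delta(x,\lambda)$ be the differential of $a$ at $\bar q(x)+\lambda E$. Then $H$ is congruent to a regular term plus $\vp^m\delta(w)$ modulo $\vp^{m+1}$. By \eqref{res}, $\Res\delta(w)$ is locally constant in $\lambda$. By \eqref{GM},
\[
\Res\delta(w)=\sum_{j<s}\p_\lambda^j\delta(0,\lambda)(\tilde w_j),\qquad \tilde w_{s-1}=\frac{\bar q'(0)^{s-1}\circ w_0}{(s-1)!},
\]
with vectors $\tilde w_j$ independent of $\lambda$. The element $I_++E$ is regular semisimple. By homogeneity, $\delta(0,\lambda)(v_i)\sim\lambda^{(1-d_i)/h}b_i$ as $\lambda\to\infty$, where the $b_i$ form a basis of $\h$. Since $0<(d_i-1)/h<1$, no non-trivial combination of the functions $\p_\lambda^j\delta(0,\lambda)(v_i)$ is constant.
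\end{proof}

\subsection{Dressing by partitions}\label{s32}

Fix a regular $\bar q$ such that $f_{\bar q(0)}$ is Morse with distinct critical values. Assume that the critical values of $f_{\bar q(x)}$ have non-zero derivative at $x=0$, except for one, $c_*(x)$, with $c_*'(0)=0\neq c_*''(0)$. Put $y=\lambda+c_*(0)$.

Over $\CC[[x,y]]$, the matrix $I_++\bar q+\lambda E$ is conjugate to $\zeta+E_\alpha+\frac14UE_{-\alpha}$. Here $\zeta\in\ker\alpha$, and $U$ is a unit times $y+c_*(x)-c_*(0)$. Choose a chamber such that the real part of a multiple of $\zeta(0,0)$ lies in the interior of its face $\alpha=0$. Let $\omega_\alpha$ be the fundamental weight dual to the simple root $\alpha$. In that fundamental representation the weights $\omega_\alpha$ and $\omega_\alpha-\alpha$ form a block $\cN$ of rank two over $B$, and
\[
\overline\cN\cong\cO[x^{-1}],\qquad \cO=\CC[[x,y]][p]\big/\big((p-\omega_\alpha(\zeta))^2-\tfrac14U\big),
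\]
where $p$ acts as the reduction of $L$. The ring $\cO$ is regular, with coordinates $x$ and $p-p_0$, where $p_0=\omega_\alpha(\zeta(0,0))$. On it $y$ is a Morse function, and the two branches of $y=0$ are transversal to $x=0$.

Over $\widehat B$ we can diagonalize completely: $S^{-1}LS=\hbar\p_x+H$ with $\bar H=\zeta+\frac12\sqrt U\alpha$, and $\cN\otimes\widehat B=\cN_+\oplus\cN_-$. Take generators $e_\pm$ of $\cN_\pm$ that lift the two components of $1\in\cO$, and write $Le_\pm=p_\pm e_\pm$. The period
\[
J(y)=\Res(p_+-p_-)\in\CC[[\vp,y]]
\]
reduces to $\Res\sqrt U$, which has a simple zero at $y=0$. Define $y_j\in\vp\CC[[\vp]]$, for $j\in\ZZ$, by
\begin{equation}\label{BS}
J(y_j)=-(2j+1)\hbar .
\end{equation}

Fix $\omega\in\ZZ\Delta$ with $(\alpha|\omega)=1$. For $c\in1+\vp\,\CC((y))[[\vp]]$, factor
\[
Sc^\omega=g^{-1}S',\qquad S'\in G(\widehat B),\qquad g=1+g_1y^{-1}+\cdots\equiv1\pmod\vp .
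\]
Then $gLg^{-1}=S'(\hbar\p_x+H)S'^{-1}$ has no negative powers of $y$. Let $D_cL$ be its form in the gauge $V$. This defines an action of the group of all such $c$. It preserves $\bar q$, the period $J$ and condition \eqref{res}. If $c=1+\vp^m\varphi(y)+\cdots$, then $(E|\Ad\bar S\,\omega)=\p_y(\bar H|\omega)$ gives
\begin{equation}\label{first}
(E|g_1)\equiv-\vp^m\Res_{y=0}\varphi(y)\,\p_y\big((\zeta|\omega)+\tfrac12\sqrt U\big)\pmod{\vp^{m+1}}.
\end{equation}
For a partition $\nu=(i_1,\dots,i_d\,|\,j_1,\dots,j_d)$ in Frobenius notation, put
\[
c_\nu=\prod_{t=1}^d\frac{y-y_{-j_t-1}}{y-y_{i_t}},\qquad D_\nu L=D_{c_\nu}L .
\]

\begin{Proposition}\label{local}
The map $(\nu,L_0)\mapsto D_\nu L_0$, with $L_0$ regular, is a bijection onto the admissible operators with reduction $\bar q$. The levels of the poles of $D_\nu L_0$ add up to $|\nu|$, and $u$ has zero residue at each pole. If $L_0\equiv L_0'$ modulo $\vp^m$, then $D_\nu L_0-L_0\equiv D_\nu L_0'-L_0'$ modulo $\vp^{m+1}$.
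\end{Proposition}

\begin{proof}
The last claim follows from the construction: $S$ and $J$ agree modulo $\vp^m$, while $c_\nu-1$ and the differences $y_i-y_j$ are divisible by $\hbar$. We prove the rest in five steps.

\smallskip\noindent\emph{Step 1: a grading.} Let $L$ be admissible and let $M\subset\cN$ be the corresponding block of its lattice. If $L$ is regular, take $C=0$, so that $M$ is free and $\overline M=\cO$. Let $\cD$ be the complete algebra generated over $\CC[[\vp]]$ by $x$ and $L-p_0$. It acts on $M$, and $\cD/\vp\cD=\cO$.

Lift $y\in\cO$ to $\hat y\in\cD$. If $y-\hat y=\vp^iT$ on $M$ with $i<e$, then $\bar T$ is $\cO$-linear, so it lies in $\cO$. We can thus correct $\hat y$ until $y-\hat y=\hbar T$. The commutator with $T$ is then a derivation of $\cD$. It reduces to the Hamiltonian vector field of $y$, whose linear part has two opposite non-zero eigenvalues. Taking generalized eigenspaces on finite-dimensional quotients gives compatible gradings $\cD=\prod_j\cD_j$ and $M=\prod_jM_j$.

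Choose $a_\pm\in\cD_{\pm1}$ with $\cO=\CC[[\bar a_+,\bar a_-]]$. Then $\bar a_+\bar a_-$ is a unit times $y$. We fix the sign of the grading so that $\bar a_-=0$ is the branch belonging to $\cN_+$. The reflexive hull of $\overline M$ has a homogeneous generator $\varepsilon$, which is a power of $x$ times a unit. We give it degree $0$. Then $\overline M$ is a graded submodule of finite colength in $\cO\varepsilon$. So $M_j$ is free of rank one over $\CC[[\vp,y]]$, with a generator reducing to
\[
y^{n_j}\bar a_+^{\,j}\varepsilon\quad(j\ge0),\qquad y^{n_j}\bar a_-^{\,-j}\varepsilon\quad(j\le0),
\]
and $n_j=0$ for large $|j|$.

On $M_j$ the product $a_-a_+$ acts as a unit times $y-y_j'$, for some $y_j'\in\vp\CC[[\vp]]$. Hence exactly one of the maps $a_+\colon M_j\to M_{j+1}$ and $a_-\colon M_{j+1}\to M_j$ is bijective. Call $j\ge0$ exceptional if $a_+$ is not bijective, and $j<0$ exceptional if $a_-$ is not. There are $n_0$ exceptional indices of each kind. Writing them as $i_t$ and $-j_t-1$ defines a partition $\nu$.

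Now put $M^0_j=\gamma_jM_j$, where $\gamma_j=1$ for $j\ll0$. We let $\gamma_{j+1}/\gamma_j$ be $y-y'_j$ at exceptional $j\ge0$, $(y-y_j')^{-1}$ at exceptional $j<0$, and $1$ otherwise. Then $M^0=\prod_jM_j^0$ is stable under $\cD$ and $y$, and has no exceptional index. Its reduction is $\cO\varepsilon$, so it is free of rank two over $A$. Looking at generators of degree $j\gg0$ and $j\ll0$, we find
\begin{equation}\label{M0}
M^0\otimes\widehat B=\gamma_{+\infty}\cN_+\oplus\cN_- .
\end{equation}

\smallskip\noindent\emph{Step 2: $y_j'=y_j$.} Compute $J$ in $M^0$, using the components of a lift $\tilde\varepsilon$ of $\varepsilon$ as $e_\pm$. This does not change $J$. The generator $\tilde\varepsilon\wedge L\tilde\varepsilon$ of $\det M^0$ is $e_+\wedge e_-$ times a unit of $\widehat B$ of order one in $x$. Hence $\Res(p_++p_-)=-\hbar$.

Let $j\ge0$ and specialize to $y=y_j'$. A generator $m$ of $M^0_{j+1}$ is then killed by $a_-$. By transversality $\cD/\cD a_-$ is generated by $1$ over $\CC[[\vp,x]]$, so $Lm$ is a regular multiple of $m$. Thus $m$ spans a horizontal line, and $m=\varphi e_+$ with $\bar\varphi$ of order $j+1$. Therefore $\Res p_+=-(j+1)\hbar$. For $j<0$, the same argument with a generator of $M^0_j$ gives $\Res p_-=j\hbar$. In both cases \eqref{BS} holds for $y_j'$, so $y'_j=y_j$ and $\gamma_{+\infty}=c_\nu^{-1}$.

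We have also shown the following. For regular $L$, the line $\cN_+$ at $y=y_j$ with $j\ge0$, and the line $\cN_-$ at $y=y_j$ with $j<0$, are spanned by regular vectors.

\smallskip\noindent\emph{Step 3: $D_\nu L_0$ is admissible.} The factor $g$ is a rational function of $y$ over the field $\cR[\vp^{-1}]$. Indeed, a high power of $\prod(y-y_j)$, taken over the $y_j$ that occur in $c_\nu$, clears all negative powers of $y$. By Liouville's theorem, $g$ is determined by $g(\infty)=1$ and by the points $S(y-y_j)^{\mp\omega}$ of the affine Grassmannians at these $y_j$.

The reduction of $L_0$ to the Levi subalgebra of $\alpha$ is defined over $A$, and $\omega$ is minuscule for this Levi subalgebra. So these points depend only on the lines named at the end of Step 2. They are therefore defined over the fraction field of $\CC[[\vp,x]]$, and by uniqueness so is $g$. Hence $D_\nu L_0$ has finitely many poles. It has meromorphic solutions whenever $y$ is not one of the $y_j$, so it is admissible.

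By \eqref{du}, $u$ has zero residues, and $(E|g_1)$ has a simple pole with residue $\hbar\lev$ at each pole of $D_\nu L_0$. By \eqref{BS},
\[
c_\nu\equiv1-\frac{2\hbar|\nu|}{\bar J'(0)\,y}\pmod{\hbar\vp}.
\]
So \eqref{first} gives $\Res(E|g_1)\equiv\hbar|\nu|$ modulo $\hbar\vp$. The levels thus add up to $|\nu|$.

\smallskip\noindent\emph{Step 4: injectivity.} If $D_\nu L_0=D_{\nu'}L_0'$, then the $y_j$ agree and $L_0'=D_cL_0$ with $c=c_\nu/c_{\nu'}$. Suppose $c\ne1$. Then $\varphi$ in \eqref{first} is a non-zero polynomial in $y^{-1}$ without constant term. The coefficient of $y^j$ in $\sqrt U$ has a pole of order exactly $2j-1$ for $j\geq1$. So $(E|g_1)$ is not regular, which contradicts \eqref{du}. Hence $c=1$, $\nu=\nu'$ and $L_0=L_0'$.

\smallskip\noindent\emph{Step 5: surjectivity.} Let $L$ be admissible, take $\nu$ from Step 1, and put $L_0=D_{c_\nu^{-1}}L$. We must show that $L_0$ is regular. If it is not, write its potential as in \eqref{w}. By Lemma~\ref{lead}, $w_0$ annihilates the differentials of all critical values other than $c_*$. It remains to prove that $dU(w_0)=0$ at $x=y=0$, since then $w_0=0$.

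By \eqref{M0}, the dressing, multiplied by a power of $c_\nu$, gives a horizontal isomorphism $\Gamma$ from $M^0\otimes\widehat B$ to the block of $L_0$ over $\widehat B$. Its matrix entries lie in $\widehat B$ and in $\CC[[x,y]][(xy)^{-1}][[\vp]]$, hence in $B$. In a suitable basis of $M^0$, the reduction $\bar\Gamma$ is a power of $x$. So $\Gamma$ is a scalar times $e^\chi$ with $\chi\in\vp\,\mathfrak{sl}_2(B)$.

Let $\cA_0$ and $\cA$ be the trace-free connection matrices of $M^0$ and of the block of $L_0$. The first is regular. The second can be taken regular modulo $\vp^m$, and then $\tr\cA^2$ is congruent to a regular term plus $\frac12\vp^mdU(w)$ modulo $\vp^{m+1}$. We have
\[
\cA+\hbar(e^\chi)'e^{-\chi}=e^\chi\cA_0e^{-\chi}.
\]
Regular leading terms of $\chi$ can be removed by changing the basis of $M^0$. If we reach $\chi\equiv0$ modulo $\vp^m$, then $dU(w)$ is regular.

Otherwise $\chi=\vp^i\chi_i+\cdots$, with $i<m$ and $\chi_i$ not regular. Then $[\chi_i,\bar\cA]$ is regular, so $\chi_i=\varphi\bar\cA$ up to a regular term, where $\varphi$ has a pole. Taking traces of squares shows that
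\[
\tr\cA^2+\hbar\vp^i\big(U\varphi'+\tfrac12U'\varphi\big)
\]
is regular modulo $\hbar\vp^{i+1}$. The bracket has a pole, whose leading coefficient is divisible by $U(0,y)$ and hence by $y$. So either $m<e+i$ and $dU(w)$ is regular, or $m=e+i$ and the leading polar coefficient of $dU(w)$ is divisible by $y$. In all cases the coefficient of $x^{-s}$ in $dU(w)$ vanishes at $y=0$, as required.
\end{proof}

\subsection{The global count}

Let $L$ be a twisted KdV oper over $K$, with $k\in\CC^*$. Let $|\cdot|_s$ be the Gauss norm on the circle $|z|=e^s$, and put
\[
|\ell|=\max_i|u_i(0)|^{1/d_i},\qquad \Phi(s)=\max\Big(0,\ \max_id_i^{-1}\log|u_i|_s\Big).
\]
Suppose that $s$ lies in the value group and $\Phi(s)>0$. Rescale $z$ so that this circle becomes $|z|=1$, and choose $\hbar$ with $|\hbar|=e^{-\Phi(s)}$. Conjugation by $\hbar^\rho$ turns $\hbar L$ into an operator $\hbar z\p_z+I_++q+\lambda z^kE$ with $q$ of norm one. It is admissible near each point of $\CC^*$.

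\begin{Lemma}\label{size}
One has $\Phi(s)=\max(0,\log|\ell|,s/h')$. Suppose $\ell=\ell_1/\vp^e$ with $0\ne\ell_1\in\h^\sigma$, and put $s_0=h'\log|\ell|$. Then, with the evident normalization, $\bar q$ equals $q_{\ell_1}$, $q_{\ell_1}+zF$ or $zF$ according as $s<s_0$, $s=s_0$ or $s>s_0$.
\end{Lemma}

\begin{proof}
Where $\Phi>0$, the $\bar u_i$ are Laurent polynomials by Lemma~\ref{per}. The left and right slopes of $\Phi$ are $\min_i\operatorname{ord}_0\bar u_i/d_i$ and $\max_i\deg\bar u_i/d_i$. So $\Phi$ is convex. It equals $\max(0,\log|\ell|)$ for $s\ll0$ and $s/h'$ for $s\gg0$.

No slope lies strictly between $0$ and $1/h'$. Indeed, if $d_i>h'$ then $u_i$ is a function of $z^r$, and $r/d_i>1/h'$ by \eqref{num}. This proves the formula.

The slopes now bound the monomials in $\bar u_i$. By \eqref{num} and the symmetry, only constants and the term $zF$ can occur. The constants occur only for $s\le s_0$, and $zF$ only for $s\ge s_0$. Their coefficients are locally constant in $s$, so they are fixed by condition (i).
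\end{proof}

\begin{Proposition}\label{count}
For generic $(k,\ell)$ there are exactly $p_n(N)$ twisted KdV opers of level $N$. For each of them $u$ has zero residue at every pole. If $\ell=\ell_1/\hbar$ with $\hbar\to0$, every pole is asymptotic to $\hbar^{-h'}$ times a root of the polynomial $R$ for $\ell_1$.
\end{Proposition}

\begin{proof}
Take $(k,\ell_1)$ generic over $\QQ$ and $\ell=\ell_1/\hbar$. We count solutions over the field of Puiseux series.

Consider a pole, and rescale so that it has absolute value one. In the local coordinate $x$, the vector $\bar q'(0)$ is, up to weighted scaling, a non-zero multiple of $z\p_z\bar q-k\cE$. By Lemma~\ref{lead} it is not invertible. For $s<s_0$ this vector is $-k\cE$ at $q_{\ell_1}$, and for $s>s_0$ it is $(h/h'-k)\cE$ at $zF$. Both are invertible. So $s=s_0$, and the pole reduces to a root of $R$.

Let $z_1,\dots,z_n$ represent the orbits of roots of $R$. By Lemma~\ref{R}, the assumptions of Section~\ref{s32} hold at each $z_j$. In the rescaled variables, condition (i) means that
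\begin{equation}\label{glob}
q(z)=q_{\ell_1}+zF+\sum_{j=1}^n\sum_{t=0}^{r-1}\sigma^{-t}\big(P_j(\epsilon^tz)-P_j(0)\big),
\end{equation}
where $P_j$ is the sum of the principal parts at the poles near $z_j$. By Proposition~\ref{local}, condition (ii) means that near $z_j$ we have $q=q_j+\delta_j$. Here $q_j$ is regular and $\delta_j=D_{\nu_j}q_j-q_j$, for a unique $q_j$ and a unique partition $\nu_j$.

Fix $\nu_1,\dots,\nu_n$. Given regular $q_1,\dots,q_n$ with the prescribed reductions, let $P_j$ be the polar part of $\delta_j$ and define $q$ by \eqref{glob}. Then $q-\delta_j$ is regular at $z_j$. The opers with labels $\nu_j$ correspond to the fixed points of the map $(q_j)_j\mapsto(q-\delta_j)_j$. By the last claim of Proposition~\ref{local}, this map is a $\vp$-adic contraction. So there is exactly one such oper, and its level is $\sum_j|\nu_j|$.
\end{proof}

\section{Polynomial tau functions and simple singularities}\label{s4}

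It remains to show that the poles are simple. We let a pole fall into the origin and rescale. The limit is described by the following proposition.

Put $Y=\lambda z^k$ and $\cD_k=z\p_z+kY\p_Y$. If $\beta(\ell)\notin k\ZZ$ for all roots $\beta$, there is $G_0\in G[[Y]]$ with
\[
L_0:=\cD_k+I_++q_\ell+YE=G_0(\cD_k+\ell)G_0^{-1}.
\]
For a root $\alpha$ and $s\ge1$, let
\begin{equation}\label{tau}
\tau(t)=\langle0|\,G_0(Y)\exp(tY^{-s}E_\alpha)\,|0\rangle,
\end{equation}
where $|0\rangle$ is the vacuum of the basic representation. This is the tau function of \cite{CW,CDY} for a nilpotent loop, with $G_0$ in place of the vacuum wave function. It is a polynomial of degree at most $s$, because $(Y^{-s}E_\alpha)^{s+1}|0\rangle=0$. Up to rescaling $t$, it depends only on $\alpha$, $s$ and $\ell/k$.

\begin{Proposition}\label{bubble}
Let $k\notin\QQ$. Let $L$ be an operator \eqref{L} that satisfies \emph{(ii)} and has at least one pole, with $q$ regular at $0$ and $\infty$ and $q(0)=q_\ell$. Then $\alpha(\ell)=sk-j$ for some root $\alpha$ and integers $s,j\ge1$.

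Suppose that no root other than $\pm\alpha$ takes a value in $\ZZ+k\ZZ$ on $\ell$. Then there is a constant $c$ such that the level of every pole is its multiplicity as a zero of $\tau(cz^j)$.
\end{Proposition}

\begin{proof}
We first show that $L$ is a dressing of $L_0$. Over the field $\CC(Y)$, modify the trivial bundle with fibre $\g$ on the projective $z$-line. At each pole, use the lattice spanned by $\Ad\Psi(z,Yz^{-k})\,\g$, with $\Psi$ as in Lemma~\ref{exp}. The new bundle has degree zero, so its space of sections $\cV$ has dimension at least $\dim\g$. This space is a Lie algebra, stable under
\[
\nabla=\cD_k+\ad(I_++q+YE).
\]

Extend scalars to $\CC((\zeta^{-1}))$ with $\zeta^h=Y$, and conjugate by $\zeta^\rho$. With $\Lambda=I_++E$,
\[
\nabla=\zeta\ad\Lambda+z\p_z+\tfrac kh(\zeta\p_\zeta-\ad\rho)+O(\zeta^{-1}).
\]
Let $\overline\cV\subset\g\otimes\CC(z)$ be the space of leading coefficients at $\zeta=\infty$. It has the same dimension as $\cV$ and is stable under the semisimple operator $\ad\Lambda$. Apply $\nabla-\kappa\zeta$ to a lift of an eigenvector with eigenvalue $\kappa$. This shows that the $\kappa$-eigenspace of $\overline\cV$ is stable under $z\p_z$ plus a constant matrix. Since it is finite-dimensional, its elements have no poles in $\CC^*$, and so they are constant. Hence $\overline\cV=\g$, and evaluation at $z=0$ is an isomorphism $\cV\to\g\otimes\CC(Y)$.

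The inverse $g(z,Y)$ is an automorphism of $\g$, rational in $z$ and $Y$. It intertwines $L_0$ with $L$, and $g(0,Y)=1$. It is $1$ plus terms of negative principal degree, so it is regular at $Y=\infty$ with value in $N_-$. By the intertwining equation it has no pole at any finite $Y\neq0$. After an $N_-$-valued gauge transformation of $L$ we thus have
\[
L=gL_0g^{-1},\qquad g=1+g_1Y^{-1}+\cdots,\qquad g|_{z=0}=1,
\]
with $g$ polynomial in $Y^{-1}$. Since $L$ has a pole, $g\ne1$.

In $\log g$ take the lowest power $z^j$, and in its coefficient the most singular term $Y^{-s}v$. Regularity of $L$ at $Y=0$ gives $\big(j-sk+\ad(I_++q_\ell)\big)v=0$. This proves the first claim.

Under the second hypothesis, factor $gG_0=g_+e^{-\eta}$ with $g_+\in G[[z,Y]]$ and $\eta\in zY^{-1}\g[Y^{-1}][[z]]$. Then $e^{-\eta}(\cD_k+\ell)e^\eta$ is regular at $Y=0$, so it equals $\cD_k+\ell$. Therefore $(\cD_k+\ad\ell)\eta=0$, which forces $\eta=cz^jY^{-s}E_\alpha$.

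The vector $G_0e^\eta|0\rangle=\tau(cz^j)\,g^{-1}|0\rangle$ is killed by $L_0$. Pairing with $\langle0|$ gives $z\p_z\log\tau=(E|g_1)$. In the coordinate $x$, formula \eqref{du} becomes $u=u_0-h\p_x^2\log\tau$. Lemma~\ref{exp} now gives the second claim.
\end{proof}

\begin{Lemma}\label{sqfree}
Let $\alpha$ be a $\sigma$-invariant root. For generic $a=\ell/k\in\h^\sigma$, the polynomial \eqref{tau} has $s$ distinct zeros.
\end{Lemma}

\begin{proof}
The condition is open, so it suffices to check it in a limit. Take $a=a_1/\delta-\gamma\alpha/2$, where $\gamma>0$ is not an integer and $a_1\in\h^\sigma$ is annihilated by no root other than $\pm\alpha$. Let $\delta\to0$.

The regular element $I_++q_{\delta a}$ is conjugate to $a_1+E_\alpha+\frac14\delta^2\gamma^2E_{-\alpha}$, by a group element holomorphic in $\delta$. At $\delta=0$ this conjugation takes $E$ to an element with non-zero $E_{-\alpha}$-component, because $dU(E)\ne0$. Conjugating further by $\delta^{\alpha/2}$ and rescaling $Y$, we bring $L_0/k$ to the form
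\[
Y\p_Y+a_1/\delta+E_\alpha+\big(\tfrac14\gamma^2+Y\big)E_{-\alpha}+O(\delta^{1/2})\,Y .
\]
The operators $(i+\ad a)^{-1}$, $i\ge1$, that enter the recursion for $G_0$ stay bounded. So $G_0$ converges coefficientwise to the corresponding series for the subgroup $SL_2$ attached to $\alpha$. Its first column is $\big(\psi,-(Y\p_Y+\frac\gamma2)\psi\big)$, where
\[
\psi=\sum_{i\ge0}\psi_iY^i,\qquad \psi_0=1,\qquad i(i+\gamma)\psi_i=\psi_{i-1}.
\]

For $SL_2$, the function \eqref{tau} is the block Toeplitz determinant in the representation $\CC^2$ \cite{CW,SW}. Its Cauchy--Binet expansion, in the Giambelli form of \cite{CDY}, is the expansion of $\det(1+DZ)$ in minors. Here $Z$ and $D$ are the matrices of affine coordinates of the two factors. The only non-zero entries of $Z$ are $Y^ie_2\mapsto tY^{i-s}e_1$ for $0\le i<s$, and
\[
\sum_{i,j\geq0}D_{ij}Y^iY'^j=\frac{1-G_0(Y)^{-1}G_0(Y')}{Y-Y'} .
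\]
The recursion for $\psi_i$ gives $(D_{ij})_{21}=-C_{ij}$, where $C_{ij}=\psi_i\psi_j/(\gamma+i+j+1)$. Hence
\[
\tau(t)=\det(1-tC\Omega),\qquad C=(C_{ij})_{i,j=0}^{s-1},
\]
with $\Omega$ the order-reversing permutation matrix. The matrix $C$ is a Cauchy matrix with positive weights, so it is totally positive. So are $\Omega C\Omega$ and $(C\Omega)^2=C\cdot\Omega C\Omega$. By the Gantmacher--Krein theorem \cite{GK}, $(C\Omega)^2$ has distinct positive eigenvalues. Thus $\tau$ has $s$ distinct zeros.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a transcendental $k$. By Proposition~\ref{count} we only have to exclude non-simple poles for generic $\ell$. Suppose that they exist, and let $\Theta(\ell)$ be the product of all non-simple poles of all opers of level $N$. It is a rational function of $q_\ell\in V^\sigma$.

By Proposition~\ref{count}, the top homogeneous part of $\Theta$ is a non-empty product of roots of $R$. These roots are conjugate by Lemma~\ref{R}. Taking norms, we find that a power of this top part is a constant times a positive power of $\prod_{\beta\in\Delta}\beta(\ell)$. Fix a $\sigma$-invariant root $\beta$. Then the numerator of $\Theta$ has an irreducible factor whose top part is divisible by $\beta$. Let $\ell_*$ be a very general zero of this factor, and let $\ell$ approach $\ell_*$ along a very general line. Some non-simple pole $z_0$ then tends to $0$.

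By Lemma~\ref{size}, $\Phi=0$ near $s=\log|z_0|$. So $q(z_0z)$ converges, away from finitely many points, to a rational function $q^\flat$ that is regular at $0$ and $\infty$ and has the same symmetry. The limit operator satisfies (ii). Indeed, the local solutions become holomorphic when multiplied by a fixed power of the denominator of $q$. They converge on a small circle around each limit pole, and hence inside it.

The residues of $u$ vanish. So the integral of $xu\,dx$ around $z=1$ shows that the level of $q^\flat$ at $z=1$ is the sum of the levels of the poles converging to it. This level is therefore greater than $1$.

Write $q^\flat(0)=q_{\ell^\flat}$ with $\ell^\flat\in\h^\sigma$. At $\lambda=0$, the monodromy around a small circle about the origin passes to the limit, and all poles inside it are apparent. So $\ell^\flat\in W\ell_*+\ZZ\Delta$.

By the first part of Proposition~\ref{bubble}, some root takes a value in $\ZZ+k\ZZ$ on $\ell_*$. Our irreducible factor is therefore linear, and the hyperplane it defines is $\beta(\ell)=\mathrm{const}\in\ZZ+k\ZZ$. No root other than $\pm\beta$ is proportional to $\beta$ on $\h^\sigma$. So exactly one pair of roots takes values in $\ZZ+k\ZZ$ on $\ell_*$, and the same holds for $\ell^\flat$. Call the latter pair $\pm\alpha$, with $\alpha(\ell^\flat)=sk-j$. It is $\sigma$-invariant because $\ell^\flat$ is, and $\sigma\alpha=\alpha$ because $\sigma$ preserves positivity.

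The field generated over $\overline\QQ$ by the coordinates of $\ell^\flat/k$ contains $k$, and so has transcendence degree $n$. Thus $\ell^\flat/k$ is a generic point of $\h^\sigma$. By Proposition~\ref{bubble} and Lemma~\ref{sqfree}, all poles of $q^\flat$ have level $1$. This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{QQ}}\label{s5}

We follow the $\Psi$-system method of \cite{MRV,MR2}.

\begin{proof}
By the condition on $\ell$, there is a solution $\Psi_0=\Gamma(z,\lambda z^k)z^{-\ell}$, where $\Gamma$ is a convergent $G$-valued power series with $\Gamma(0,0)\in G^\sigma$. By (ii), it continues meromorphically to the universal cover of $\CC^*$, and it is entire in $\lambda$. The operation
\[
(\mathbf R\Psi)(z,\lambda)=\sigma\Psi(e^{-2\pi i/r}z,\sq^2\lambda)
\]
preserves solutions, and $\mathbf R\Psi_0=\Psi_0e^{2\pi i\ell/r}$. So on a vector solution $\Psi=\Psi_0C(\lambda)$ it acts by
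\begin{equation}\label{rot}
C(\lambda)\longmapsto e^{2\pi i\ell/r}\sigma C(\sq^2\lambda).
\end{equation}

\smallskip\noindent\emph{Subdominant solutions.} Put $t=z^{1/h'}$ and $\Lambda'=I_++F$, and conjugate $L$ by $t^\rho$. The resulting term $-\rho/h'$ is removed by a gauge transformation $\exp(\mathrm{const}\cdot I_-/t)$, because $2\rho=[\Lambda',I_-]$. Since $kh'<h-1$, the equation becomes
\[
\p_t\Psi+\big(h'\Lambda'+O(t^{-1-\delta})\big)\Psi=0,\qquad\delta>0.
\]
Take weights with respect to the centralizer of $\Lambda'$. Suppose that an extremal weight $\mu$ of a representation maximizes $\operatorname{Re}\,t\mu(\Lambda')$, possibly not strictly, on a closed interval of directions. Then the Volterra equation at infinity gives a solution $\Psi_\mu\sim e^{-h't\mu(\Lambda')}v_\mu$ in all these directions. It is entire in $\lambda$, and it is determined by its asymptotics in any one of them.

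As $\arg z$ increases, $\operatorname{Re}(t\Lambda')$ runs through a gallery of Weyl chambers. When several walls are crossed at once, we order them along a minimal gallery, compatibly with $\mathbf R$. Each chamber has a current fundamental weight $\mu_i$ at every node $i$. A crossing of type $i$ replaces $\mu_i$ by a new weight $\mu_i'$ and leaves the others unchanged. By uniqueness, the natural map $\bigwedge^2V(\omega_i)\to\bigotimes_{i'\sim i}V(\omega_{i'})$ sends
\begin{equation}\label{psi}
\Psi_{\mu_i'}\wedge\Psi_{\mu_i}\ \longmapsto\ \mathrm{const}\cdot\bigotimes_{i'\sim i}\Psi_{\mu_{i'}},
\end{equation}
with a non-zero constant independent of $\lambda$.

The operation $\mathbf R$ shifts the gallery by the angle $2\pi/r$ and permutes the types by $\sigma$. A full turn of $t$ consists of $rh'$ such steps and contains $|\Delta|=rnh'$ crossings. So each step contains $n$ crossings. Every type occurs during a full turn, so each step contains exactly one crossing from each $\sigma$-orbit of nodes.

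\smallskip\noindent\emph{The functional relations.} Number the crossings in the orbit $j$ by $m\in\ZZ$. The weight created at crossing $m$ is replaced at crossing $m+r_j$. Write its solution as $\Psi_0C_j^{[m]}(\lambda)$, normalized so that $C_j^{[m+1]}$ is obtained from $C_j^{[m]}$ by \eqref{rot}.

The Dynkin diagram of $\g^\sigma$ is a tree. We can therefore assign times $m+t_j$ to the crossings with the following property. Whenever the orbits $i$ and $j$ are adjacent and $r_j\ge r_i$, a crossing in the orbit $j$ takes place at the midpoint of the lifetime of the current adjacent weight in the orbit $i$. It follows that at any crossing in any orbit $j$, at time $T$, the midpoints for the current adjacent weights in the orbit $i$ are
\[
T+\tfrac12(b_{ji}-1-2s),\qquad 0\le s<b_{ji}.
\]

Define $Q_j(\sq^{2t_j+r_j}\lambda)$ and $\widetilde Q_j(\sq^{2t_j+r_j}\lambda)$ as the coefficients in $C_j^{[0]}(\lambda)$ of the highest weight vector and of its image under the simple lowering operator. Take the highest weight component of \eqref{psi} and use \eqref{rot}. This gives \eqref{QQeq}, after $\widetilde Q_j$ is multiplied by a constant.

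\smallskip\noindent\emph{Non-vanishing.} The argument is modelled on \cite{Lu}. Put $\lambda=0$. By uniqueness of subdominant solutions, the current vectors $C_i$ of a chamber satisfy the Pl\"ucker relations. They therefore define a point of the flag variety, which lies in the $N_-$-orbit of some $w\in W$. The top weight of $C_i$ is $w\omega_i$.

By \eqref{rot}, a crossing of type $i$ does not change the height of this weight. So it cannot replace $w$ by $ws_i$, and $w$ is constant along the gallery. The two flags at such a crossing are distinct points of one line of type $i$, and they lie in the same orbit. This forces $ws_i>w$. All types occur, so $w=1$, which means that $Q_j(0)\ne0$ for all $j$.
\end{proof}

\appendix
\section{List of the unfoldings}\label{app}

Table~\ref{tab} gives the $\sigma$-invariant part $f_0(\xi,\eta)$ of the unfolding, with parameters $c_i$ \cite{Sl}. In each case $f_{q_\ell+zF}=f_0+z\xi$, up to rescaling $z$.

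\begin{table}[h]\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|l|}
\hline
$\g'$ & $\g$ & $r$ & $h$ & $h'$ & $f_0$\\ \hline
$B_n$, $n\ge2$ & $A_{2n-1}$ & 2 & $2n$ & $2n-1$ & $\xi^{2n}+\eta^2+\sum_{i=0}^{n-1}c_i\xi^{2i}$\\ \hline$C_n$, $n\ge3$ & $D_{n+1}$ & 2 & $2n$ & $n+1$ & $\eta^n+\eta\xi^2+\sum_{i=0}^{n-1}c_i\eta^i$\\ \hline
$F_4$ & $E_6$ & 2 & 12 & 9 & $\xi^4+\eta^3+c_3\xi^2\eta+c_2\xi^2+c_1\eta+c_0$\\ \hline
$G_2$ & $D_4$ & 3 & 6 & 4 & $\xi^3+\eta^3+c_1\xi\eta+c_0$\\ \hline
\end{tabular}
\caption{Non-simply-laced types and their unfoldings.}\label{tab}
\end{table}

Three properties were used in Section~\ref{s2}.

First, let all $c_i=0$ and $z\ne0$. Every critical point then has $\xi\ne0$, and by Euler's identity its critical value is $(h'/h)z\xi\ne0$. So $I_++F$ is regular semisimple.

Second, some member of each family is Morse with distinct critical values. In the first two rows take all $c_i=0$ and $z\ne0$. In the third take $c_1$ generic, the other $c_i$ zero, and $z\neq0$. In the fourth take $c_1\ne0$ and $z\neq0$ small. At $z=0$ the four critical points are then Morse, and their coordinates $\xi$, which are the $z$-derivatives of the critical values, are distinct.

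Third, the hypersurface $R=0$ is the image of the variety
\[
\p_\xi f_0+z=0,\qquad z\xi=k(f_0+z\xi),\qquad \p_\eta f_0=0 .
\]
The first two equations determine $z$ and $c_0$. The last is an irreducible equation in the remaining variables in each row. So the hypersurface is irreducible.

\begin{thebibliography}{99}\footnotesize\itemsep=0pt
\bibitem{BLZ} Bazhanov V.V., Lukyanov S.L., Zamolodchikov A.B., Higher-level eigenvalues of $Q$-operators and Schr\"odinger equation, \textit{Adv. Theor. Math. Phys.} \textbf{7} (2003), 711--725.
\bibitem{BW} Berest Yu., Wilson G., Automorphisms and ideals of the Weyl algebra, \textit{Math. Ann.} \textbf{318} (2000), 127--147.
\bibitem{CDY} Cafasso M., du Crest de Villeneuve A., Yang D., Drinfeld--Sokolov hierarchies, tau functions, and generalized Schur polynomials, \textit{SIGMA} \textbf{14} (2018), 104, arXiv:1709.07309.
\bibitem{CW} Cafasso M., Wu C.-Z., Tau functions and the limit of block Toeplitz determinants, \textit{Int. Math. Res. Not.} \textbf{2015} (2015), 10339--10366.
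\bibitem{CM} Conti R., Masoero D., Counting monster potentials, arXiv:2009.14638.
\bibitem{DT} Dorey P., Tateo R., Anharmonic oscillators, the thermodynamic Bethe ansatz and nonlinear integral equations, \textit{J. Phys. A} \textbf{32} (1999), L419--L425.
\bibitem{DS} Drinfeld V.G., Sokolov V.V., Lie algebras and equations of Korteweg--de Vries type, \textit{J. Soviet Math.} \textbf{30} (1985), 1975--2036.
\bibitem{Du} Dubrovin B., Geometry of 2D topological field theories, \textit{Lecture Notes in Math.}, Vol.~1620, Springer, 1996, 120--348.
\bibitem{DG} Duistermaat J.J., Gr\"unbaum F.A., Differential equations in the spectral parameter, \textit{Comm. Math. Phys.} \textbf{103} (1986), 177--240.
\bibitem{FF} Feigin B., Frenkel E., Quantization of soliton systems and Langlands duality, arXiv:0705.2486.
\bibitem{FH} Frenkel E., Hernandez D., Spectra of quantum KdV Hamiltonians, Langlands duality, and affine opers, arXiv:1606.05301.
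\bibitem{GK} Gantmacher F.R., Krein M.G., Oscillation matrices and kernels and small vibrations of mechanical systems, AMS Chelsea, 2002.
\bibitem{Ked} Kedlaya K.S., $p$-adic differential equations, Cambridge University Press, 2010.
\bibitem{Lu} Lusztig G., Coxeter orbits and eigenspaces of Frobenius, \textit{Invent. Math.} \textbf{38} (1976), 101--159.
\bibitem{MR1} Masoero D., Raimondo A., Opers for higher states of quantum KdV models, arXiv:1812.00228.
\bibitem{MR2} Masoero D., Raimondo A., Feigin--Frenkel--Hernandez opers and the $QQ$-system, arXiv:2312.01955.
\bibitem{MRV} Masoero D., Raimondo A., Valeri D., Bethe ansatz and the spectral theory of affine Lie algebra-valued connections II: the non simply-laced case, \textit{Comm. Math. Phys.} \textbf{349} (2017), 1063--1105.
\bibitem{MRu} Masoero D., Ruzza G., ODE/IM correspondence at the free-fermion point. Laguerre Wronskians, shifted symmetric functions, and quantum KdV, arXiv:2605.24563.
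\bibitem{Ob} Oblomkov A.A., Monodromy-free Schr\"odinger operators with quadratically increasing potentials, \textit{Theoret. and Math. Phys.} \textbf{121} (1999), 1574--1584.
\bibitem{Sa} Saito K., Period mapping associated to a primitive form, \textit{Publ. Res. Inst. Math. Sci.} \textbf{19} (1983), 1231--1264.
\bibitem{SW} Segal G., Wilson G., Loop groups and equations of KdV type, \textit{Inst. Hautes \'Etudes Sci. Publ. Math.} \textbf{61} (1985), 5--65.
\bibitem{Sl} Slodowy P., Simple singularities and simple algebraic groups, \textit{Lecture Notes in Math.}, Vol.~815, Springer, 1980.
\end{thebibliography}

\end{document}
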